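\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathfrak m}
\newcommand{\EE}{\mathbf E}
\newcommand{\DD}{\mathbf D}

\begin{document}

\title[Boussinesq equations with vertical viscosity]
{Continuous Leray--Hopf solutions of the Boussinesq equations with vertical viscosity: non-uniqueness and rigidity}
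\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Boussinesq equations on the torus with viscosity and diffusion in the vertical direction only. We show that every smooth solution is a uniform limit of continuous Leray--Hopf solutions which are not determined by their initial data, and which lose strictly more kinetic energy and temperature variance than the viscous terms account for. All vertical derivatives of these solutions lie in $L^q$ for every $q<\infty$. This range is sharp: a continuous weak solution whose vertical derivatives are all bounded is smooth in space wherever the vertical shear turns with height.
\end{abstract}

\maketitle

\section{Introduction}

In the Boussinesq approximation, temperature acts on an incompressible fluid only through buoyancy. This is a basic model for the atmosphere and the ocean, where friction acts very differently in the horizontal and vertical directions \cite{Ma,Pe}.

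We study the system with vertical viscosity
\begin{equation}\label{B}
\begin{cases}
\partial_tv+\dv(v\otimes v)+\nabla p=\partial_{zz}v+\theta e_3,\\
\dv v=0,\\
\partial_t\theta+\dv(v\theta)=\partial_{zz}\theta,
\end{cases}
\qquad\text{in }[0,T]\times\T^3,
\end{equation}
where $\T=\R/\Z$ and $x=(x_h,z)\in\T^2\times\T$. We write $U=(v,\theta)\in\R^4$, and $u=(v_1,v_2)$ for the horizontal velocity. A \emph{weak solution} will always be a continuous $U$ which satisfies \eqref{B} in the sense of distributions for some $p$. It is a \emph{Leray--Hopf solution} if $\partial_zU\in L^2$ and, for all $0\le s<t\le T$,
\begin{equation}\label{EI}
\begin{aligned}
\tfrac12\|v(t)\|_{L^2}^2+\int_s^t\|\partial_zv\|_{L^2}^2&\le\tfrac12\|v(s)\|_{L^2}^2+\int_s^t\!\!\int_{\T^3}\theta v_3,\\
\tfrac12\|\theta(t)\|_{L^2}^2+\int_s^t\|\partial_z\theta\|_{L^2}^2&\le\tfrac12\|\theta(s)\|_{L^2}^2 .
\end{aligned}
\end{equation}
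Strict inequality in \eqref{EI} is what we mean by anomalous dissipation.

In two dimensions one viscous direction has a strong effect. Cao and Wu \cite{CW} proved global regularity for the planar version of \eqref{B}. Demmel and Wiedemann \cite{DW} recently showed that, for $\theta=0$, every planar weak solution in the energy class satisfies the energy equality.

For the Euler equations, De Lellis and Sz\'ekelyhidi \cite{DS} constructed continuous dissipative solutions by convex integration. This line of work reached Onsager's exponent $1/3$ in the papers of Isett \cite{Is} and of Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol \cite{BDSV}, and in the plane in the paper of Giri and Radu \cite{GR}. The inviscid Boussinesq system is treated in \cite{MNY,Ko}.

In the presence of viscosity, convex integration gives non-unique weak solutions of the Navier--Stokes equations (Buckmaster and Vicol \cite{BV}), but not in the Leray--Hopf class. That class was reached for the dissipation $(-\Delta)^\gamma$ with $\gamma<1/3$ in \cite{CDD,DR}. Non-uniqueness of Leray--Hopf solutions for the full Laplacian has been approached by other methods, starting from special singular forces or data; see \cite{ABC} and the preprints \cite{HWY,HQSZ}.

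System \eqref{B} was studied by Tao and Zhang \cite{TZ}, who asked whether vertical viscosity obstructs anomalous dissipation. They constructed H\"older continuous solutions with compact support in time. The vertical H\"older exponents they obtain are just below $1/19$ for $v$ and $1/15$ for $\theta$, which is far from giving a meaning to the viscous terms in \eqref{EI}. The related constructions for the Prandtl and primitive equations \cite{LX,BMT} do not give $\partial_zv\in L^2$ either. Planar Euler flows do solve \eqref{B}, but they are independent of $z$ and the viscosity does not act on them. To our knowledge, neither non-uniqueness nor anomalous dissipation was known in the Leray--Hopf class near a general three-dimensional flow.

We prove that both occur near every smooth solution. Set
\[
\mathcal X=\big\{U\in C([0,T]\times\T^3):\ \partial_z^jU\in C([0,T];L^q(\T^3))\ \text{ for all } j\ge1,\ q<\infty\big\},
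\]
and let $\|\cdot\|_0$ denote the supremum norm.

\begin{theorem}\label{t:main}
Let $\bar U$ be a smooth solution of \eqref{B} on $[0,T]\times\T^3$, and let $\eta>0$, $k\ge1$ and $2\le q<\infty$. There are Leray--Hopf solutions $U^\sigma\in\mathcal X$, $\sigma\in[0,1]$, such that:
\begin{enumerate}
\item $\|U^\sigma-\bar U\|_0<\eta$ and $\|\partial_z^j(U^\sigma-\bar U)\|_{L^\infty_tL^q_x}<\eta$ for $1\le j\le k$;
\item both inequalities in \eqref{EI} are strict for all $s<t$;
\item the $U^\sigma$ coincide on $[0,T/2]$, and are pairwise different at every time $t>T/2$.
\end{enumerate}
\end{theorem}

Smooth data have smooth local solutions by the usual $H^s$ energy estimates. Hence the data with a continuum of Leray--Hopf solutions on some time interval are uniformly dense among all continuous data. If \eqref{EI} is dropped, uniqueness in $\mathcal X$ fails even for smooth data.

\begin{theorem}\label{t:glue}
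Let $\bar U_1,\bar U_2$ be smooth solutions on $[0,T]\times\T^3$ with zero spatial mean, and let $0<T_1<T_2<T$. There is a weak solution $U\in\mathcal X$ equal to $\bar U_1$ for $t\le T_1$ and to $\bar U_2$ for $t\ge T_2$. In particular, $\mathcal X$ contains solutions with compact support in time and $\partial_zv\not\equiv0$.
\end{theorem}

At $q=\infty$ the picture changes, although no horizontal regularity beyond continuity is assumed.

\begin{theorem}\label{t:rigid}
Let $U$ be a weak solution with $\partial_z^jU\in L^\infty$ for all $j\ge1$. Let $\mathcal O\subset(0,T)\times\T^3$ be the open set on which the vectors $\partial_z^ju$, $j\ge1$, span $\R^2$. Then all spatial derivatives of $U$ are continuous in $\mathcal O$, and the local energy identities for $v$ and $\theta$ hold there. If $\mathcal O=(0,T)\times\T^3$, then $U$ is smooth in $\mathcal O$ and equality holds in \eqref{EI}.
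\end{theorem}

\begin{remark}
The flow $\bar v=e^{-4\pi^2t}(\cos2\pi z,\sin2\pi z,0)$, $\bar\theta=0$ satisfies $\det(\partial_z\bar u,\partial_z^2\bar u)\ne0$ everywhere, and this is an open condition. So Theorem \ref{t:main} becomes false if $q=\infty$ is allowed in (1) and in the definition of $\mathcal X$. Planar Euler flows show that some condition on the shear is needed in Theorem \ref{t:rigid}.
\end{remark}

\begin{remark}
If the temperature component is omitted, the same proofs give the three theorems for the Navier--Stokes equations with vertical viscosity. Thus the energy equality of \cite{DW} has no analogue on $\T^3$, even for continuous solutions close to a given smooth flow.
\end{remark}

\begin{remark}
We do not track horizontal derivatives, and we claim no H\"older exponent in Theorems \ref{t:main} and \ref{t:glue}. Nor do we address the global existence of Leray--Hopf solutions for arbitrary data.
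\end{remark}

\begin{remark}
Tao and Zhang \cite{TZ} observed that a substantial gain in regularity would need a better building block than plane waves. Ours is a travelling vortex pair. Vortex pairs with a variable core and an irrotational tail were introduced into convex integration by Bru\`e, Colombo and Kumar \cite{BCK}, for a different purpose; see also \cite{NW}. We also use the partition of velocity space from \cite{DS}, the plane waves of \cite{TZ}, and a space-time version of the disjoint pipes of \cite{DaS}. The linear mechanism behind Theorem \ref{t:rigid} is that of velocity averaging and kinetic hypoellipticity \cite{GLPS,Bo}, with $z$ as the kinetic variable.
\end{remark}

\section{Setup and plan of the paper}

Let $\mathcal S^4$ be the space of symmetric $4\times4$ matrices, normed by the largest entry. For an $\mathcal S^4$-valued field we put $(\dv R)_\alpha=\sum_{\beta=1}^3\partial_\beta R_{\alpha\beta}$. Vectors in $\R^2$ or $\R^3$ are completed by zeros when regarded as vectors in $\R^4$.

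\begin{definition}
A smooth pair $(U,R)$ with values in $\R^4\times\mathcal S^4$ solves the \emph{Boussinesq--stress system} if, for some smooth $p$,
\begin{equation}\label{BS}
\partial_tU+\dv(U\otimes U+R)+\nabla p=\partial_{zz}U+\theta e_3,\qquad\dv v=0 .
\end{equation}
Its energy and dissipation matrices are
\[
\EE[U,R](t)=\int_{\T^3}(U\otimes U+R)\,dx,\qquad \DD[U](t)=\int_{\T^3}\partial_zU\otimes\partial_zU\,dx .
\]
\end{definition}

Adding to $R$ a term $\rho(t,x)\Id$, or a matrix depending only on $t$, gives another solution.

In Sections 2--8 all fields depend smoothly on a parameter $\sigma\in[0,1]$ and are independent of $\sigma$ for $t\le T/2$. Suprema include $\sigma$, and numerical parameters never depend on $\sigma$. The only operation below that is not local in time is a mollification in Lemma \ref{l:maj}, and we check there that it respects this convention.

\subsection{Some notation on norms}
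Fix an integer $K\ge2$ and a weight $\kappa\in(0,1]$. For a vertical length $\ell\in(0,1]$ define, pointwise,
\[
|f|'_\ell=\max\Big\{\max_{1\le j<K}\ell^j|\partial_z^jf|,\ \kappa\ell^K|\partial_z^Kf|\Big\},\qquad |f|_\ell=\max\{|f|,|f|'_\ell\},
\]
and let $|f|^*_\ell(z)=\sup_{|z'-z|\le\ell}|f|_\ell(z')$, the other variables being fixed. Set
\[
[f]_\ell=\sup|f|'_\ell,\qquad\|f\|_{\ell,\infty}=\sup|f|_\ell,\qquad\|f\|_{\ell,1}=\sup_t\int_{\T^3}|f|_\ell^*\,dx .
\]
These quantities are nondecreasing in $\ell$. We have $|fg|_\ell\le C|f|_\ell|g|_\ell$, and $|F(f)|_\ell\le C\|F\|_{C^K}$ when $|f|'_\ell$ is bounded. Since the $K$-th derivative enters linearly, no constant in the paper depends on $\kappa$. The weight $\kappa$ serves only to increase $K$ during the iteration.

A smooth function $\rho>0$ is an \emph{$\ell$-majorant} of $R$ if
\[
|R|_\ell\le c_0\rho,\qquad|\rho|_\ell\le C_0\rho .
\]
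The constants $c_0$ and $C_0=C_0(K)\ge1$ are fixed in Lemmas \ref{l:geo} and \ref{l:maj}. The values of a majorant on a vertical segment of length $2\ell$ are comparable.

\subsection{The main propositions}
We split stresses as $R=R^\flat+R^\sharp$. The part $R^\flat$ is small pointwise, and $R^\sharp$ is bounded and very small in $L^1$. The first proposition concentrates the stress.

\begin{proposition}\label{p:vortex}
Let $0<\delta\le1/K$. There are $C,c>0$, depending only on $K$ and $\delta$, with the following property. Let $(U,R)$ solve \eqref{BS}, with $R=R^\flat+R^\sharp$ and $[U]_\ell\le A$. Let $\rho\le cA^2$ be an $\ell$-majorant of $R^\flat$, let $0<\varepsilon<1$, and put $\ell'=\varepsilon^\delta\ell$. Then there is a solution $(U',R')=(U+w,\,R_1^\flat+R_1^\sharp+R^\sharp)$ of \eqref{BS} such that
\begin{gather}
\|w\|_{\ell',\infty}\le CA,\qquad\int|w|_\ell^2\,dx\le C\int\rho\,dx,\label{v1}\\
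\EE[U',R']=\EE[U,R]+\Big(\int\rho\,dx\Big)\Id,\qquad|\DD[U']-\DD[U]|\le C\ell^{-2}\int\rho\,dx,\label{v2}\\
\|R_1^\flat\|_{\ell',\infty}\le C\|\rho\|_0,\qquad\|R_1^\flat\|_{\ell',1}\le C\frac{\|\rho\|_0^{1/2}}{A}\,\sup_t\int\rho\,dx,\label{v3}\\
\|R_1^\sharp\|_{\ell',\infty}\le CA^2,\qquad\|R_1^\sharp\|_{\ell',1}\le C\varepsilon A^2 .\label{v4}
\end{gather}
The relations \eqref{v1} and \eqref{v2} hold at each time.
\end{proposition}

The second proposition is one full stage of the iteration.

\begin{proposition}\label{p:stage}
Let $N\ge20$ be an integer and $\bar A\ge1$. There are $M=M(K,N)$ and $\Lambda_*=\Lambda_*(K,N,\bar A)\ge2$ with the following property. Let
\begin{equation}\label{par}
\Lambda\ge\Lambda_*,\qquad\ell=\Lambda^{-1},\qquad 0<A\le\bar A,\qquad\Lambda^{-N}\le s\le A^2\Lambda^{-1/50},
\end{equation}
and let $(U,R)$ solve \eqref{BS}, with $R=R^\flat+R^\sharp$ and
\begin{equation}\label{hyp}
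\begin{gathered}
[U]_\ell\le A,\qquad\|R^\flat\|_{\ell,\infty}\le A^2\Lambda^{-1/50},\qquad\|R^\flat\|_{\ell,1}\le s,\\
\|R^\sharp\|_{\ell,\infty}\le A^2,\qquad\|R^\sharp\|_{\ell,1}\le\Lambda^{-5N}.
\end{gathered}
\end{equation}
Then there are a solution $(\tilde U,\tilde R)$ of \eqref{BS} and a constant $e$ such that
\begin{gather}
\|\tilde U-U\|_0\le MA,\qquad\|\partial_z^j(\tilde U-U)\|_{L^\infty_tL^q_x}\le\Lambda^{2j}s^{1/q}\quad(1\le j<K,\ 2\le q<\infty),\label{s1}\\
\EE[\tilde U,\tilde R]=\EE[U,R]+e\,\Id,\qquad|\DD[\tilde U]-\DD[U]|\le\Lambda^4s .\label{s2}
\end{gather}
Moreover, put $\tilde\Lambda=\Lambda^2$, $\tilde\ell=\tilde\Lambda^{-1}$ and $\tilde A=A/2$. In the norms with weight $\tilde\kappa=\min\{2\kappa,1\}$,
\begin{equation}\label{s3}
[\tilde U]_{\tilde\ell}<\tilde A,\qquad\|\tilde R\|_{\tilde\ell,\infty}<\tilde A^2\tilde\Lambda^{-1/50},\qquad\|\tilde R\|_{\tilde\ell,1}<\tilde\Lambda^{-N-1}.
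\end{equation}
\end{proposition}

\begin{corollary}\label{c:iter}
Assume \eqref{par} and \eqref{hyp}. Put $\Lambda_n=\Lambda^{2^n}$, $s_0=s$, and $s_n=\Lambda_n^{-N}$ for $n\ge1$. There are a weak solution $U_\infty\in\mathcal X$ of \eqref{B} and a constant $e$ such that
\begin{gather*}
\|U_\infty-U\|_0\le3MA,\qquad\|\partial_z^j(U_\infty-U)\|_{L^\infty_tL^q_x}\le\sum_{n\ge0}\Lambda_n^{2j}s_n^{1/q}\quad(1\le j<K,\ q\ge2),\\
\EE[U_\infty,0]=\EE[U,R]+e\,\Id,\qquad|\DD[U_\infty]-\DD[U]|\le2\Lambda^4s .
\end{gather*}
\end{corollary}

\begin{proof}
By \eqref{s3}, the output of Proposition \ref{p:stage} satisfies its hypotheses again, with $R^\sharp=0$ and $s=\tilde\Lambda^{-N}$. So we can iterate, with parameters $\Lambda_n$ and $A_n=2^{-n}A$.

From time to time we replace the current pair $(K',N')$ by $(K'+1,N'+1)$. For the $i$-th replacement we wait for a stage $n$ at which
\[
\kappa=1,\qquad\Lambda_n\ge\Lambda_*(K'+1,N'+1,\bar A),\qquad M(K'+1,N'+1)A_n\le2^{-i-1}MA .
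\]
This happens after finitely many stages. The inequalities \eqref{s3} are strict and the fields are smooth. Hence \eqref{hyp} holds with $K'+1$ derivatives and $s=\Lambda_n^{-N'-1}$, provided the new weight $\kappa$ is small enough. The iteration then continues.

In this way $K',N'\to\infty$, and the uniform norms of the increments add up to at most $3MA$. For fixed $j$ and $q$, the second bound in \eqref{s1} is eventually at most $\Lambda_n^{-1}$. So the iterates converge to some $U_\infty\in\mathcal X$. The stresses tend to zero uniformly, hence $U_\infty$ is a weak solution. The estimates follow by summing \eqref{s1} and \eqref{s2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $K=k+1$, $\kappa=1$, an integer $N\ge\max\{20,(2k+1)q\}$, and $\delta=\min\{1/K,1/(12N)\}$. Let $C$ be the constant of Proposition \ref{p:vortex}. Choose $A_0>0$ so small that $A=(C+1)A_0$ satisfies $A\le1$ and $(3M+1)A<\eta$. Choose $\ell_0$ with $[\bar U]_{\ell_0}\le A_0$, and put $\Gamma=2C\ell_0^{-2}+4$. Let $g(t)$ be smooth and nondecreasing, zero on $[0,T/2]$ and positive afterwards. For large $\Lambda$ set
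\[
\rho_\sigma(t)=\Lambda^{-3N/4}\exp(-\Gamma t-\sigma g(t)).
\]

Apply Proposition \ref{p:vortex} to $(\bar U,0)$, with $A_0,\ell_0,\rho_\sigma$ and $\varepsilon=\Lambda^{-6N}$. Then $\ell'\ge\Lambda^{-1}$ and $\|R_1^\flat\|_{\ell',1}\le CA_0^{-1}\Lambda^{-9N/8}$. For large $\Lambda$ the result therefore satisfies \eqref{par} and \eqref{hyp} with $s=\Lambda^{-N}$. Let $U^\sigma$ be the solution given by Corollary \ref{c:iter}.

We have $\|U^\sigma-\bar U\|_0<\eta$. For $j\le k$, interpolation in \eqref{v1} gives $\|\partial_z^jw\|_{L^q}\le C'\Lambda^{k-3N/(4q)}$, and the later increments contribute at most $2\Lambda^{-1}$. This proves (1) for large $\Lambda$.

Next, for a constant $e$ and large $\Lambda$,
\[
\int U^\sigma\otimes U^\sigma=\int\bar U\otimes\bar U+(\rho_\sigma(t)+e)\Id,
\]
\[
|\DD[U^\sigma]-\DD[\bar U]|\le C\ell_0^{-2}\rho_\sigma+2\Lambda^{4-N}\le(C\ell_0^{-2}+1)\rho_\sigma .
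\]
The first identity and our convention on $\sigma$ give (3). The identity also shows that $\int\theta v_3=\int\bar\theta\bar v_3$. Since $\bar U$ satisfies \eqref{EI} with equality and $\rho_\sigma'\le-\Gamma\rho_\sigma$, we obtain
\[
\frac{d}{dt}\frac{\|v\|_{L^2}^2}2+\|\partial_zv\|_{L^2}^2-\int\theta v_3\le-3\rho_\sigma,\qquad
\frac{d}{dt}\frac{\|\theta\|_{L^2}^2}2+\|\partial_z\theta\|_{L^2}^2\le-\rho_\sigma .
\]
This is (2).
\end{proof}

\subsection{Outline of the construction}
All perturbations oscillate in the horizontal variables only, so the viscous term is harmless. The difficulty is the vertical shear. To be regular in $z$, an oscillation must travel at one speed throughout a layer of some thickness $\ell$, while the ambient velocity varies by $\ell|\partial_zu|$ across the layer. A plane wave of amplitude $A$ then leaves an error $A\ell|\partial_zu|$. Making this error $\mu$ times smaller than $A^2$ forces the new shear $A/\ell$ to be $\mu$ times larger than the old one. This loss keeps the solutions of \cite{TZ} out of the energy class.

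A vortex pair can keep the same speed at all heights, because its strength and orientation can adjust to the ambient velocity. Its tail is irrotational, so the main errors lie near the cores. By repeating the vortex step we reduce the $L^1$ norm of the stress by any power of $\Lambda$, while the vertical frequency grows only by $\Lambda^{1/4}$. One round of plane waves then reduces the supremum of the stress. These waves have large vertical derivatives, but they are so concentrated that the cost in $L^q$ is small.

Section 3 collects the tools. Sections 4--6 prove Proposition \ref{p:vortex}, and Section 7 treats the plane waves. Section 8 proves Proposition \ref{p:stage} and Theorem \ref{t:glue}. Section 9, which is independent of the others, proves Theorem \ref{t:rigid}.

\section{Preliminaries}

\subsection{The operator $\mathcal R$}
For a vector field $f$ on $\T^d$, $d=2,3$, let $g=\Delta^{-1}(f-\int f)$ and
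\[
\mathcal Rf=\nabla g+\nabla g^T-(\dv g)\Id .
\]
Then $\mathcal Rf$ is symmetric and $\dv\mathcal Rf=f-\int f$. For $f:\T^3\to\R^4$ we add $(\nabla\Delta^{-1}(f_4-\int f_4),0)$ as fourth row and column. The operator $\mathcal R$ is a convolution whose kernel is $O(|y|^{1-d})$, with gradient $O(|y|^{-d})$.

On $\T^2$, with $|y|$ the distance to the origin, set
\[
\mm_r(y)=\frac{r^2}{(r+|y|)^2},\qquad\text{so that}\qquad\int\mm_r\le Cr,\quad\int\mm_r^2\le Cr^2 .
\]
For $f$ supported in $\{|y|\le r\}\subset\T^2$ we have
\begin{equation}\label{ker}
|f|\le r^{-1}\ \text{ and }\ \Big|\int f\Big|\le r^2\qquad\Longrightarrow\qquad|\mathcal Rf|\le C\mm_r .
\end{equation}
For $|y|\le2r$ this follows from the size of the kernel. For $|y|>2r$, subtracting the value of the kernel at $y$ gives the bound $Cr^2/|y|^2+Cr^2/|y|$.

\subsection{A smooth vortex pair}
We write $a^\perp=(-a_2,a_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. For a planar field $V$ with curl $\omega$ and a constant vector $a$,
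\begin{equation}\label{lamb}
V\cdot\nabla V=\omega V^\perp+\tfrac12\nabla|V|^2,\qquad a\cdot\nabla V=\omega a^\perp+\nabla(a\cdot V).
\end{equation}
Travelling vortex pairs are classical, see Norbury \cite{No}. We need a $C^\infty$ one and include the variational proof.

\begin{lemma}\label{l:pair}
There is $\omega\in C_c^\infty(\{|y|<1\})$, not identically zero, odd in $y_2$ and nonnegative for $y_2>0$, such that $V=\nabla^\perp\Delta^{-1}\omega$ satisfies $(V-e_1)\cdot\nabla\omega=0$ in $\R^2$.
\end{lemma}

\begin{proof}
Let $H=\{y_2>0\}$. Let $F$ be smooth, with $F=0$ on $(-\infty,1]$ and $0<F'\le1$ on $(1,\infty)$. We maximize $\int_HF(\psi-y_2)\,dy$ over $\psi\in\dot H^1_0(H)$ with $\|\nabla\psi\|_{L^2}\le1$. The supremum is positive, because this ball is unbounded in $L^\infty_{\rm loc}$.

Hardy's inequality and Sobolev's inequality on Whitney squares give $\int_H\psi^6y_2^{-2}\le C$. Hence
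\[
\int_{y_2>L}F(\psi-y_2)\le\int_{y_2>L}\psi^6y_2^{-4}\le CL^{-2}.
\]
We may assume that $\psi\ge0$ and that $\psi$ is Steiner symmetric in $y_1$. Then $2|y_1|\psi^2\le\int\psi^2dy_1\le y_2$, so $F(\psi-y_2)=0$ for $|y_1|\ge1$. By Rellich's theorem there is a maximizer, and it solves $-\Delta\psi=\mu F'(\psi-y_2)=:\omega$ for some $\mu>0$.

Since $\omega$ is bounded, $\psi$ is continuous up to $\partial H$. Interior estimates and the $L^6$ bound give $\psi\le Cy_2^{1/3}$ for $y_2\ge2$. Thus $\omega$ has compact support in $H$, and it is smooth by elliptic regularity. Extend $\psi$ as an odd function of $y_2$. Then $V=-\nabla^\perp\psi$, because both fields lie in $L^2$ and have the same curl and divergence. So $V-e_1=-\nabla^\perp(\psi-y_2)$, and the equation follows. A dilation of $y$ puts the support in the unit disc.
\end{proof}

Since $\int\omega=0$, we have $|\nabla^mV|\le C_m(1+|y|)^{-2-m}$. For $b=|b|Oe_1\ne0$ with $O\in SO(2)$, and for $g\in\R^2$, define
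\[
V_b(y)=|b|OV(O^{-1}y),\quad\omega_b=\curl V_b,\quad\Theta_b(y)=\omega^2(O^{-1}y),\quad D_{b,g}=(V_b,g\Theta_b)\in\R^4 .
\]
The last two components carry vertical velocity and temperature inside the core. We have
\begin{equation}\label{exact}
\omega_b(V_b-b)^\perp\in\nabla C_c^\infty(\{|y|<1\}),\qquad\dv\big(\Theta_b(V_b-b)\big)=0 .
\end{equation}
Indeed, the first field is curl free and compactly supported in the disc.

The covariance of $D_{b,g}$ is
\begin{equation}\label{cov}
\mathcal C(b,g):=\int_{\R^2}D_{b,g}\otimes D_{b,g}=
\begin{pmatrix}a_1|b|^2\Id+a_2\,b\otimes b&a_3\,b\otimes g\\ a_3\,g\otimes b&a_4\,g\otimes g\end{pmatrix},\qquad a_1,\dots,a_4>0 .
\end{equation}
To check this, note that $\int V_1V_2=0$ by parity and $\int\omega^2V=e_1\int\omega^2$ by \eqref{exact}. Testing \eqref{lamb} with $(y_1,-y_2)$ and using the equation for $\omega$ gives
\[
a_2=\int(V_1^2-V_2^2)=\int\omega V\cdot\nabla(y_1y_2)=\int\omega y_2>0 .
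\]
Formula \eqref{cov} also defines $\mathcal C$ for $b=0$.

\subsection{Decomposition of symmetric matrices}

\begin{lemma}\label{l:geo}
There is $c_0>0$ such that the following hold for $B\in\mathcal S^4$ with $|B|\le c_0$.

{\rm(a)} There are finitely many $n_j\in\Z^2$ with $|n_j|\ge3$, vectors $g_j\in\R^2$ and smooth positive functions $\gamma_j$ such that
\[
\Id+B=\sum_j\gamma_j(\xi,B)^2\,\mathcal C(n_j+\xi,g_j)\qquad\text{for all }\xi\in[-1,1]^2 .
\]

{\rm(b)} Let $\xi_1,\dots,\xi_{12}$ be the vectors $e_\alpha\pm e_\beta$, $1\le\alpha<\beta\le4$. There are smooth positive functions $\bar\gamma_j$ with $\Id+B=\sum_j\bar\gamma_j(B)^2\xi_j\otimes\xi_j$.
\end{lemma}

\begin{proof}
Suppose that $\Id$ is a combination, with positive coefficients, of matrices which span $\mathcal S^4$. By the implicit function theorem this persists, with smooth positive coefficients, when the matrices and $\Id$ are slightly perturbed. The matrices $\xi_j\otimes\xi_j$ span $\mathcal S^4$ and sum to $6\Id$, which proves (b).

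We claim that $\Id$ is interior to the convex cone generated by all $\mathcal C(b,g)$. Otherwise there is $X\in\mathcal S^4\setminus\{0\}$ with $\tr X\le0$ and $X:\mathcal C(b,g)\ge0$ for all $b,g$. Let $X_1,X_2$ be its diagonal $2\times2$ blocks. Taking $b=0$ gives $X_2\ge0$. Taking $g=0$ and $b=e_1,e_2$ gives $\tr X_1\ge0$. Hence both traces vanish and $X_2=0$. Now $g=0$ gives $X_1\ge0$, so $X_1=0$. What remains of $X:\mathcal C$ is bilinear in $(b,g)$ and nonnegative. So $X=0$, a contradiction.

Thus $\Id$ is a positive combination of finitely many spanning matrices $\mathcal C(b_j,g_j')$, and we may take $b_j$ rational and nonzero. For a suitable large integer $L$ put $n_j=Lb_j$ and $g_j=Lg_j'$. Then (a) follows from $\mathcal C(n_j+\xi,g_j)=L^2\mathcal C(b_j+\xi/L,g'_j)$.
\end{proof}

\subsection{Majorants}

\begin{lemma}\label{l:maj}
If $s>0$ and $\|R\|_{\ell,1}\le s$, then $R$ has an $\ell$-majorant $\rho$ such that $\int\rho\,dx$ is a constant not exceeding $Cs$, and $\rho\le C(\|R\|_{\ell,\infty}+s)$.
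\end{lemma}

\begin{proof}
Mollify the continuous function $|R|_\ell^*+2s$, extended constantly beyond the ranges of $t$ and $\sigma$. This gives a smooth $m$ with $|R|^*_\ell+s\le m\le|R|^*_\ell+3s$. We use a kernel that looks only backward in time, so $m$ is independent of $\sigma$ for $t\le T/2$.

Let $\rho_1$ be the convolution of $m$ in $z\in\R$ with $\ell^{-1}\exp(-\sqrt{1+z^2/\ell^2})$. Then $|\rho_1|_\ell\le C_0\rho_1$. Also $\rho_1\ge c|R|_\ell$, because $m(z')\ge|R|_\ell(z)$ for $|z'-z|\le\ell$. Multiply $\rho_1$ by a large constant, and add a nonnegative function of $(\sigma,t)$ which makes the integral constant.
\end{proof}

\subsection{Fast oscillations}
We use fast variables $(\tau,y)\in\R\times\T^2$. For $F(t,x,\tau,y)$ and an integer $\lambda$, write
\[
\av F=\int_{\T^2}F\,dy,\qquad F^\lambda(t,x)=F(t,x,\lambda t,\lambda x_h).
\]
All such $F$ will be periodic in $\tau$. If $F$ is continuous, then uniformly in $t$
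\begin{equation}\label{equi}
\int F^\lambda\,dx-\int\av F^\lambda\,dx\to0\qquad(\lambda\to\infty).
\end{equation}
We denote by $o(1)$ a smooth field which tends to zero uniformly as $\lambda\to\infty$, together with each of its $z$-derivatives. We write $W_h=(W_1,W_2)$.

\begin{lemma}\label{l:mod}
Let $(U,R)$ solve \eqref{BS}. Let $W,P,S$ be smooth functions of $(t,x,\tau,y)$, with values in $\R^4$, $\R$ and $\mathcal S^4$, such that
\begin{equation}\label{cell}
\av W=0,\qquad\dv_yW_h=0,\qquad\partial_\tau W+(u+W_h)\cdot\nabla_yW+\nabla_yP+\dv_yS=0 .
\end{equation}
Then there are solutions $(U+w,R')$ of \eqref{BS}, depending on $\lambda$, with
\begin{gather*}
w=W^\lambda+o(1),\qquad R'=R+S^\lambda-\av{S+W\otimes W}^\lambda+o(1),\\
\EE[U+w,R']=\EE[U,R],\qquad\DD[U+w]=\DD[U]+\DD[w]+o(1).
\end{gather*}
Nothing is changed on time intervals where $W$ and $S$ vanish.
\end{lemma}

\begin{proof}
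We may assume $\av P=0$. Let $\Psi=\Delta_y^{-1}W$ and define
\[
(w_1,w_2,w_3)=-\lambda^{-2}\curl\curl(\Psi_1,\Psi_2,\Psi_3)^\lambda,\qquad w_4=\lambda^{-2}\Delta\Psi_4^\lambda .
\]
Then $w$ has zero mean and its velocity part is divergence free. Moreover $w=W^\lambda+\lambda^{-1}(W')^\lambda+\lambda^{-2}(W'')^\lambda$ with $\av{W'}=\av{W''}=0$. Put $S_0=S-\av{S+W\otimes W}$ and
\[
f=\partial_tw+\dv(U\otimes w+w\otimes U+w\otimes w+S_0^\lambda)+\nabla P^\lambda-\partial_{zz}w-w_4e_3 .
\]
Since $\int f\,dx=0$, the pair $(U+w,\,R+S_0^\lambda-\mathcal Rf)$ solves \eqref{BS}.

Expand $f$ in powers of $\lambda$. The term of order $\lambda$ vanishes by \eqref{cell}. So $f=G^\lambda+o(1)$, where $G$ is the sum of a $y$-divergence and
\[
\partial_tW+\partial_\tau W'+\dv_x(U\otimes W+W\otimes U+W\otimes W+S_0)+\nabla_xP-\partial_{zz}W-W_4e_3 .
\]
Hence $\av G=0$. Writing $G$ as a $y$-divergence and integrating by parts, we see that the convolution of $G^\lambda$ with a smooth kernel is $O(\lambda^{-1})$. The kernel of $\mathcal R$ is an $L^1$ limit of smooth kernels, so $\mathcal RG^\lambda\to0$ uniformly. The same applies to $\partial_z^jG$. Therefore $\mathcal Rf=o(1)$.

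By \eqref{equi}, both energy relations hold up to $o(1)$. Adding an $o(1)$ function of $(\sigma,t)$ to the stress makes the first one exact.
\end{proof}

\section{The construction of the vortex perturbation}

In Sections 4--6 we assume the hypotheses of Proposition \ref{p:vortex}. Constants depend only on $K$ and $\delta$.

\subsection{Periodic vortex pairs}
For $0<r<1/10$ define on $\T^2$
\[
\mathcal W_{b,g,r}=\Big(\nabla^\perp\Delta_{\T^2}^{-1}\big[r^{-1}\omega_b(\cdot/r)\big],\ \ g\big[\Theta_b(\cdot/r)-\av{\Theta_b(\cdot/r)}\big]\Big)\in\R^4 .
\]
Near $[-\frac12,\frac12]^2$ the Green function of $\T^2$ equals $\frac1{2\pi}\log|y|+G_0(y)$ with $G_0$ smooth. So on this square the horizontal part of $\mathcal W_{b,g,r}$ is
\[
V_b(y/r)+r\int\nabla^\perp G_0(y-ry')\,\omega_b(y')\,dy' .
\]
Recall that $\int\omega_b=0$. If $|b|$ is comparable to $A$ and $|g|\le CA$, it follows that
\begin{equation}\label{per}
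\mathcal W_{b,g,r}(y)=D_{b,g}(y/r)+O(Ar^2),\qquad D_{b,g}(y/r)=O(A\mm_r(y)).
\end{equation}
Both bounds persist under any number of the derivatives $r\partial_r$ and $A\partial_b$. The $y$-derivatives of the remainder are $O(Ar^2)$ in the same sense. So are those of $D_{b,g}(y/r)$ at a fixed distance from the origin.

\subsection{Partition of unity and choice of the radii}
Let $\varphi_0(s)=\exp(-1/(1-s^2))$ on $(-1,1)$ and $\varphi_0=0$ elsewhere. Put $\varphi=\varphi_0/(\sum_{l\in\Z}\varphi_0(\cdot-l)^2)^{1/2}$. Then $\sum_l\varphi(\cdot-l)^2=1$ and $|\varphi^{(j)}|\le C_j\varphi^{1-\delta}$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

For $l\in\Z^2$ set
\[
\xi_l=l-u/A,\qquad\varphi_l=\varphi(\xi_{l,1})\varphi(\xi_{l,2}),\qquad\chi_l=\chi(\varphi_l/\varepsilon).
\]
For $\nu=(l,j)$, with $j$ as in Lemma \ref{l:geo}(a), set
\[
c_\nu=A(l+n_j),\qquad b_\nu=c_\nu-u=A(n_j+\xi_l),\qquad r_\nu=\bar r\,\varphi_l\,\gamma_j(\xi_l,R^\flat/\rho),\qquad\bar r=\frac{\rho^{1/2}}A .
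\]
The velocity $c_\nu$ is a constant, whereas $b_\nu$ and $r_\nu$ depend on $(t,x)$. Where $\varphi_l>0$, $|b_\nu|$ is comparable to $A$. With $\mathcal C_\nu=\mathcal C(b_\nu,Ag_j)$, Lemma \ref{l:geo} gives
\begin{equation}\label{dec}
\sum_\nu r_\nu^2\,\mathcal C_\nu=\rho\,\Id+R^\flat .
\end{equation}

\subsection{The trajectories}
The pair with index $\nu$ is centred at $X_\nu(\tau)=y_\nu+c_\nu\tau\in\T^2$. We choose $y_\nu$, depending only on $j$ and on $l$ modulo $2$, so that for an absolute constant $d_0\in(0,1/4)$
\begin{equation}\label{sep}
|X_\nu(\tau)-X_{\nu'}(\tau)|\ge d_0\qquad\text{for all }\tau,\text{ if }\nu\ne\nu'\text{ and }|l-l'|_\infty\le1 .
\end{equation}
This is possible for the following reason. Such $\nu,\nu'$ lie in different classes, and $(c_\nu-c_{\nu'})/A$ belongs to a fixed finite subset of $\Z^2$. So each difference $y_\nu-y_{\nu'}$ must only avoid the origin and finitely many closed geodesics. A generic choice does this.

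We take the constant $c$ in Proposition \ref{p:vortex} so small that $r_\nu\le d_0/4$, and we define
\[
W=\sum_\nu\chi_lW_\nu,\qquad W_\nu=\mathcal W_{b_\nu,Ag_j,r_\nu}(y-X_\nu(\tau)).
\]
At each $(t,x)$ a bounded number of terms is present, and their centres are separated by \eqref{sep}. The field $W$ is smooth because $r_\nu>0$ on $\supp\chi_l$. It is periodic in $\tau$, and satisfies $\av W=0$ and $\dv_yW_h=0$.

\section{The representations}

\subsection{The equation in the fast variables}
On the disc $|y-X_\nu|<d_0/2$, let $V_\nu,\Omega_\nu,\Theta_\nu$ be the functions $V_{b_\nu},\ r_\nu^{-1}\omega_{b_\nu},\ \Theta_{b_\nu}$ evaluated at $(y-X_\nu)/r_\nu$. Put
\[
E_\nu=W_h-\chi_lV_\nu,\qquad Z_\nu^\flat=\chi_lE_\nu,\qquad Z_\nu^\sharp=\chi_l(\chi_l-1)b_\nu .
\]
Then
\begin{equation}\label{split}
\chi_l(W_h-b_\nu)=\chi_l^2(V_\nu-b_\nu)+Z_\nu^\flat+Z_\nu^\sharp .
\end{equation}
We have $\curl_yW_h=\sum\chi_l\Omega_\nu$ and $(\partial_\tau+u\cdot\nabla_y)W_\nu=-b_\nu\cdot\nabla_yW_\nu$. By \eqref{lamb}, and up to a $y$-gradient in the first two components,
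\[
\partial_\tau W+(u+W_h)\cdot\nabla_yW=\sum_\nu\Big(\chi_l\Omega_\nu(W_h-b_\nu)^\perp,\ \ Ag_j\dv_y\big[\chi_l\Theta_\nu(W_h-b_\nu)\big]\Big).
\]
Insert \eqref{split}. By \eqref{exact}, its first term contributes only another gradient.

For $\bullet\in\{\flat,\sharp\}$, let $S^\bullet\in\mathcal S^4$ have upper left and lower left blocks
\begin{equation}\label{Sdef}
-\sum_\nu\mathcal R_y\big(\Omega_\nu(Z_\nu^\bullet)^\perp\big)\qquad\text{and}\qquad-\sum_\nu A\,\Theta_\nu\,g_j\otimes Z_\nu^\bullet ,
\end{equation}
and lower right block zero. The field $\sum\Omega_\nu(Z^\flat_\nu+Z_\nu^\sharp)^\perp$ has zero mean in $y$, since it differs by a gradient from $\partial_\tau W_h+(u+W_h)\cdot\nabla_yW_h$. Hence \eqref{cell} holds with $S=S^\flat+S^\sharp$ and a smooth $P$.

\subsection{The new stress}
By \eqref{dec}, $\av{W\otimes W}=\rho\Id+R^\flat+Y^\flat-Y^\sharp$, where
\[
Y^\flat=\av{W\otimes W}-\sum_\nu\chi_l^2r_\nu^2\mathcal C_\nu,\qquad Y^\sharp=\sum_\nu(1-\chi_l^2)r_\nu^2\mathcal C_\nu .
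\]
We apply Lemma \ref{l:mod} to $(U,R+\rho\Id)$. The new stress is $R_1^\flat+R_1^\sharp+R^\sharp$, with
\begin{equation}\label{newR}
R_1^\flat=\big(S^\flat-\av{S^\flat}-Y^\flat\big)^\lambda+o(1),\qquad R_1^\sharp=\big(S^\sharp-\av{S^\sharp}+Y^\sharp\big)^\lambda .
\end{equation}
The identity for $\EE$ in \eqref{v2} holds by construction.

\section{Estimates on $w$, $R_1^\flat$ and $R_1^\sharp$}

We write $\mm_{r,\nu}=\mm_r(y-X_\nu(\tau))$. Sums run over the indices with $\chi_l\ne0$.

\begin{lemma}[The perturbation]\label{l:W}
We have $|\chi_lW_\nu|_{\ell'}\le CA\,\mm_{r_\nu,\nu}$ and $\av{|W|_\ell^2}\le C\rho$. On $\supp\chi_l$ we have
\begin{equation}\label{Eest}
|E_\nu|_{\ell'}+|\nabla_yE_\nu|_{\ell'}\le CA\bar r^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $[U]_\ell\le A$, we have $|\varphi_l|_\ell\le C\varphi_l^{1-\delta}$. Fix a point with $\varphi_l\ge\varepsilon$ and let $\hat\ell=\ell\varphi_l^\delta\ge\ell'$. At this point $|\log\varphi_l|'_{\hat\ell}\le C$. The cutoff $\chi_l$ is a fixed smooth function of $\log\varphi_l-\log\varepsilon$, and $\rho$ is a majorant of $R^\flat$. Therefore
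\begin{equation}\label{logs}
|\chi_l|_{\hat\ell}+|\log r_\nu|'_{\hat\ell}+|b_\nu/A|_{\hat\ell}\le C .
\end{equation}
The centre $X_\nu$ does not depend on $z$. So vertical derivatives at scale $\hat\ell$ act on $W_\nu$ as bounded combinations of $r\partial_r$ and $A\partial_b$. Now \eqref{per} gives $|\chi_lW_\nu|_{\hat\ell}\le CA\mm_{r_\nu,\nu}$, which contains the first claim.

Since $K\delta\le1$, we also get $|\chi_lW_\nu|_\ell\le CA\varphi_l^{-1}\mm_{r_\nu,\nu}$. The mean square of the right side is at most $CA^2\varphi_l^{-2}r_\nu^2\le C\rho$.

Finally, $E_\nu$ consists of the remainder in \eqref{per} and of the other pairs, whose centres are at distance at least $d_0/2$. This gives \eqref{Eest}.
\end{proof}

\begin{lemma}[The interaction part]\label{l:S}
We have
\[
|S^\flat|_{\ell'}\le C\rho\sum_\nu\mm_{\bar r,\nu},\qquad|S^\sharp|_{\ell'}\le CA^2\sum_\nu\mm_{\varepsilon\bar r,\nu}.
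\]
\end{lemma}

\begin{proof}
The field $f=\Omega_\nu(Z_\nu^\flat)^\perp$ and its $z$-derivatives are supported in $|y-X_\nu|\le r_\nu$. By \eqref{Eest} and \eqref{logs}, $|f|_{\ell'}\le CA^2\bar r^2/r_\nu=C\rho/r_\nu$. Since $\Omega_\nu$ has zero integral, we may replace $E_\nu$ by $E_\nu-E_\nu|_{y=X_\nu}$ in $\av f$. This gives $|\av f|_{\ell'}\le C\rho r_\nu^2$. Applying \eqref{ker} to each $z$-derivative of $f$, we get $|\mathcal R_yf|_{\ell'}\le C\rho\,\mm_{r_\nu,\nu}$. The other block in \eqref{Sdef} obeys the same bound directly, and $r_\nu\le C\bar r$.

The field $f=\Omega_\nu(Z_\nu^\sharp)^\perp$ has zero integral and satisfies $|f|_{\ell'}\le CA^2/r_\nu$. It vanishes unless $\varepsilon\le\varphi_l\le2\varepsilon$, and then $r_\nu\le C\varepsilon\bar r$. The same argument applies.
\end{proof}

\begin{lemma}[The covariance part]\label{l:Y}
We have $|Y^\flat|_{\ell'}\le C\rho\bar r$ and $|Y^\sharp|_{\ell'}\le C\varepsilon\rho$.
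\end{lemma}

\begin{proof}
The integral of $|D_{b,g}(y/r)|^2$ outside $[-\frac12,\frac12]^2$ is $O(A^2r^4)$. By \eqref{per} and $\int\mm_r\le Cr$, it follows that
\[
\av{W_\nu\otimes W_\nu}=r_\nu^2\mathcal C_\nu+O(A^2r_\nu^3).
\]
For $\nu\ne\nu'$, \eqref{sep} gives $\mm_{\bar r,\nu}\mm_{\bar r,\nu'}\le C\bar r^2(\mm_{\bar r,\nu}+\mm_{\bar r,\nu'})$. So the cross terms are $O(A^2\bar r^3)$. By \eqref{logs} these bounds hold in $|\cdot|_{\ell'}$, and $A^2\bar r^3=\rho\bar r$.

On the support of $1-\chi_l^2$ we have $\varphi_l\le2\varepsilon$, and so $|\varphi_l^2|_\ell\le C\varphi_l^{2-2\delta}\le C\varepsilon$. Together with $|\chi_l|_{\ell'}\le C$, this bounds $Y^\sharp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:vortex}]
Since $\min\rho>0$, all $o(1)$ terms are absorbed for large $\lambda$. Lemma \ref{l:W} and \eqref{equi} give \eqref{v1}. The bound for $\DD$ then follows from Lemma \ref{l:mod}. The supremum bounds in \eqref{v3} and \eqref{v4} follow from \eqref{newR} and Lemmas \ref{l:S} and \ref{l:Y}.

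On a vertical segment of length $2\ell'$, the values of $\rho$ are comparable and $u/A$ varies by at most $2$. Only a bounded number of indices $\nu$ occur on such a segment. Hence
\[
\av{|S^\flat|^*_{\ell'}}+|Y^\flat|^*_{\ell'}\le C\rho\bar r,\qquad\av{|S^\sharp|^*_{\ell'}}+|Y^\sharp|^*_{\ell'}\le C\varepsilon A^2 .
\]
Now \eqref{equi} and $\bar r\le\|\rho\|_0^{1/2}/A$ give the integral bounds.
\end{proof}

\section{The construction of the plane wave perturbation}

The following is a version of the construction in \cite{TZ}, with pointwise bounds.

\begin{lemma}\label{l:plane}
Let $(U,R)$ solve \eqref{BS} with $[U]_\ell\le A$, and let $\rho\le A^2$ be an $\ell$-majorant of $R$. Let $\mu\ge1$ and $\ell'=\mu^{-12}\ell$. There is a solution $(U',R')=(U+w,R')$ of \eqref{BS} such that, with $C=C(K)$,
\begin{gather*}
|w|_{\ell'}\le C\rho^{1/2},\qquad|R'|_{\ell'}\le C\mu^{-1}A\rho^{1/2},\\
\EE[U',R']=\EE[U,R]+\Big(\int\rho\,dx\Big)\Id,\qquad|\DD[U']-\DD[U]|\le C(\ell')^{-2}\int\rho\,dx .
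\end{gather*}
\end{lemma}

\begin{proof}
By Lemma \ref{l:geo}(b), $R+\rho\Id=\sum_jd_j^2\,\xi_j\otimes\xi_j$, where $d_j=\rho^{1/2}\bar\gamma_j(R/\rho)$ satisfies $|d_j|_\ell\le C\rho^{1/2}$. We remove the twelve terms one after another. Put $\ell_j=\mu^{-j}\ell$.

Suppose that the field obtained after $j-1$ steps, still called $U$, satisfies $[U]_{\ell_{j-1}}\le CA$. Choose $k\in\Z^2\setminus\{0\}$ with $k\cdot\xi_j=0$, and let $X=\mu k\cdot u/A$. Then $|X|'_{\ell_j}\le C$. Put $m_l=1$ for even $l$ and $m_l=2$ for odd $l$, and define
\[
W=\sum_{l\in\Z}W_l,\qquad W_l=\sqrt2\,d_j\,\varphi(X-l)\cos\big(2\pi m_l(k\cdot y-Al\tau/\mu)\big)\,\xi_j,
\]
\[
S=-\frac{A}{\mu|k|^2}\sum_l(X-l)\,(W_l\otimes k+k\otimes W_l).
\]
Since $k\cdot\xi_j=0$, we have $W_h\cdot\nabla_yW=0$, and \eqref{cell} holds with $P=0$. Only neighbouring indices overlap, and they have different frequencies. Hence $\av{W\otimes W}=d_j^2\xi_j\otimes\xi_j$. Furthermore
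\[
\av S=0,\qquad|W|_{\ell_j}\le C\rho^{1/2},\qquad|S|_{\ell_j}\le C\mu^{-1}A\rho^{1/2}.
\]
Lemma \ref{l:mod}, with $\lambda$ large, replaces the $j$-th term of the stress by $S^\lambda+o(1)$. As $\rho\le A^2$, the new field satisfies $[U]_{\ell_j}\le CA$. Adding up the twelve steps proves the lemma.
\end{proof}

\section{Proofs of Proposition \ref{p:stage} and Theorem \ref{t:glue}}

\begin{proof}[Proof of Proposition \ref{p:stage}]
Here $C$ depends only on $K$ and $N$, and $\Lambda$ is large in terms of $K$, $N$ and $\bar A$.

\smallskip
{\bf Step 1. Choice of the parameters.} Set
\[
n=500N,\qquad\varepsilon=\Lambda^{-5N},\qquad\delta=\min\Big\{\frac1K,\frac1{20nN}\Big\},\qquad\ell_i=\varepsilon^{i\delta}\Lambda^{-1},\qquad\mu=\Lambda^{1/24}.
\]
Then $\ell_n\ge\Lambda^{-5/4}$ and $\ell':=\mu^{-12}\ell_n\ge\Lambda^{-7/4}$.

\smallskip
{\bf Step 2. Concentration.} Starting from the given solution, we construct solutions $(U_i,R_i^\flat+R_i^\sharp)$, $0\le i\le n$, such that
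\begin{gather*}
[U_i]_{\ell_i}\le CA,\qquad\|R_i^\flat\|_{\ell_i,\infty}\le CA^2\Lambda^{-1/50},\qquad\|R_i^\flat\|_{\ell_i,1}\le Cs\Lambda^{-i/100},\\
\|R_i^\sharp\|_{\ell_i,\infty}\le CA^2,\qquad\|R_i^\sharp\|_{\ell_i,1}\le C\bar A^2\Lambda^{-5N}.
\end{gather*}
Given the $i$-th solution, Lemma \ref{l:maj} provides an $\ell_i$-majorant $\rho_i\le CA^2\Lambda^{-1/50}$ of $R_i^\flat$, whose integral is a constant at most $Cs\Lambda^{-i/100}$. For large $\Lambda$, Proposition \ref{p:vortex} applies with $CA$ in place of $A$. The factor gained in \eqref{v3} is $C\Lambda^{-1/100}$, so we obtain the next solution. The constants grow with $i$, but $n$ depends only on $N$.

The total stress $R_n$ satisfies
\[
\|R_n\|_{\ell_n,\infty}\le CA^2,\qquad\|R_n\|_{\ell_n,1}\le\Lambda^{1-5N}\le s .
\]

\smallskip
{\bf Step 3. Reduction of the amplitude.} By Lemma \ref{l:maj}, $R_n$ has an $\ell_n$-majorant $\rho_n\le CA^2$ whose integral is a constant at most $C\Lambda^{1-5N}$. Lemma \ref{l:plane} and the Cauchy--Schwarz inequality give $(\tilde U,\tilde R)$ with
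\[
[\tilde U]_{\ell'}\le CA,\qquad\|\tilde R\|_{\ell',\infty}\le CA^2\Lambda^{-1/24},\qquad\|\tilde R\|_{\ell',1}\le C\bar A\Lambda^{(1-5N)/2}.
\]
Passing from $(\ell',\kappa)$ to $(\tilde\ell,\tilde\kappa)$ multiplies $|\cdot|'$ by at most $2\Lambda^{-1/4}$. Since $\frac1{24}>\frac2{50}$ and $\frac{5N-1}2>2N+2$, we obtain \eqref{s3}.

\smallskip
{\bf Step 4. Size of the increment.} Each of the $n+1$ perturbations $w$ satisfies, for $0\le j<K$,
\[
\|\partial_z^jw\|_0\le CA\Lambda^{7j/4},\qquad\|\partial_z^jw\|_{L^\infty_tL^2_x}\le Cs^{1/2}\Lambda^{7j/4}.
\]
Interpolation gives \eqref{s1}. Each perturbation changes $\EE$ by a constant multiple of $\Id$, and changes $\DD$ by at most $C\Lambda^{7/2}s$. This proves \eqref{s2}.
\end{proof}

\begin{remark}\label{r:loc}
Suppose that the stresses vanish for $t$ outside a compact subset of an open interval $I$. Choose $\zeta\in C_c^\infty(I;[0,1])$ equal to $1$ on that subset. In Sections 4--7 replace $\varphi_l$ by $\zeta\varphi_l$, $d_j$ by $\zeta d_j$, and $\rho\Id$ by $\zeta^2\rho\Id$. The decompositions remain valid, because $\zeta^2(\rho\Id+R)=\zeta^2\rho\Id+R$. The estimates are unchanged, because $\zeta$ does not depend on $z$. All perturbations and new stresses now have compact support in $I$. Only the identities for $\EE$ are lost.
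\end{remark}

\begin{proof}[Proof of Theorem \ref{t:glue}]
Let $U=\zeta_0(t)\bar U_1+(1-\zeta_0(t))\bar U_2$, where $\zeta_0$ passes from $1$ to $0$ inside $I=(T_1,T_2)$. The error of $U$ in \eqref{B} has zero mean. Applying $\mathcal R$, we get a solution $(U,R)$ of \eqref{BS} whose stress is compactly supported in $I$.

Take $K=2$, $N=20$, $\kappa=\ell=1$ and a majorant $\rho$ of $R$. Choose $A_0$ with $[U]_1\le A_0$ and $\rho\le A_0^2$. Apply Lemma \ref{l:plane} with $\mu=\Lambda^{1/24}$. For large $\Lambda$ the result satisfies \eqref{par} and \eqref{hyp}, with $A=CA_0$, $R^\sharp=0$ and $s=A^2\Lambda^{-1/50}$. Corollary \ref{c:iter} gives the solution, if all steps are localized as in Remark \ref{r:loc}.

For the last assertion, join $0$ to a nonzero decaying shear flow, and then join that flow to $0$.
\end{proof}

\section{Proof of Theorem \ref{t:rigid}}

By interpolation in $z$, each $\partial_z^jU$ is continuous. Hence $\mathcal O$ is open. Fix a point of $\mathcal O$. For a cube $Q$ in the variables $(t,x_h)$, let $U_Q(z)$ and $u_Q(z)$ be the averages over $Q$, and let
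\[
\mathcal L_Q=\partial_t+u_Q(z)\cdot\nabla_h .
\]
There are an integer $n$ and a small box $\Omega\times J$ around the point, with $\Omega$ a cube and $J$ an interval, such that
\begin{equation}\label{nondeg}
\max_{1\le j\le n}|\partial_z^ju_Q(z)\cdot\xi|\ge c|\xi|\qquad(Q\subset\Omega,\ z\in J,\ \xi\in\R^2).
\end{equation}
Constants may now depend on $U$, but not on $Q$. We write $\|\cdot\|_J$ for the norm of $L^2(J)$, and $\zeta=(\tau,\xi)$ for the variable dual to $(t,x_h)$.

\subsection{An averaging inequality}

\begin{lemma}\label{l:av}
For $\zeta\ne0$, $0<\eta\le1$ and every integer $m\ge1$,
\begin{equation}\label{star}
\|f\|_J\le\frac C{\eta|\zeta|}\|(\tau+u_Q\cdot\xi)f\|_J+C_m\eta^m\|f\|_{H^{mn}(J)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\{z\in J:|\tau+u_Q\cdot\xi|\le\eta|\zeta|\}$. We claim that $|E|\le C\eta^{1/n}$. We may assume that $|\zeta|=1$ and that $\eta$ is small. Then $E$ is empty unless $|\xi|\ge c$. In that case \eqref{nondeg} and the bounds on $\partial_z^ju$ split $J$ into a bounded number of intervals, on each of which one derivative of $u_Q\cdot\xi$ of order at most $n$ is bounded away from zero. The claim follows from the sublevel set estimate \cite{CCW}: if $|\phi^{(j)}|\ge1$ on an interval, then $|\{|\phi|\le\eta\}|\le C_j\eta^{1/j}$.

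By the Gagliardo--Nirenberg and Young inequalities,
\[
\|f\|_{L^2(E)}^2\le C|E|\,\|f\|_J^{2-\frac1{mn}}\|f\|_{H^{mn}}^{\frac1{mn}}\le\tfrac12\|f\|_J^2+C_m\eta^{2m}\|f\|_{H^{mn}}^2 .
\]
On $J\setminus E$ we divide by the symbol.
\end{proof}

\subsection{The planar form of the equations}
Let $\mathcal G=L^\infty_tL^4(\T^3)$. We have $-\Delta p=\dv\dv(v\otimes v)-\partial_z\theta$, so all $\partial_z^jp$ lie in $\mathcal G$. Hence
\[
\partial_tU+\dv_h(U\otimes u)+\nabla_hp=G,\qquad\dv_hu=-\partial_zv_3,\qquad G,\ \partial_zG\in\mathcal G .
\]
Take the horizontal divergence of the first two equations, and use the third one to compute $\partial_t\partial_zv_3$. This gives
\[
-\Delta_hp=\dv_h\dv_h(u\otimes u)+\dv_h\big(\partial_z(v_3u)-G_h\big)-\partial_zG_3 .
\]
Let $g=U-U_Q$. Then
\begin{align*}
\dv_h(U\otimes u)&=u_Q\cdot\nabla_hg+\dv_h(g\otimes g_h)+U_Q\dv_hu,\\
\dv_h\dv_h(u\otimes u)&=\dv_h\dv_h(g_h\otimes g_h)+2\dv_h(u_Q\dv_hu).
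\end{align*}
The planar Calder\'on--Zygmund inequality, applied for each $z$, now yields
\begin{equation}\label{frozen}
\mathcal L_Qg=-\dv_h(g\otimes g_h)-\nabla_h\pi+G_Q,\qquad\pi=(-\Delta_h)^{-1}\dv_h\dv_h(g_h\otimes g_h),
\end{equation}
with $\|G_Q\|_{\mathcal G}\le C$.

\subsection{H\"older continuity}
Let $r_Q$ be half the side of $Q$. The \emph{relative size} of $Q\subset\Omega$ is $r_Q$ divided by the distance from the centre of $Q$ to $\partial\Omega$. For $0<r\le1$ define
\[
\beta(r)=\sup_Q\Big(\fint_Q\|U-U_Q\|_J^2\Big)^{1/2},\qquad B(r)=r^{1/8}+\sup_{r\le r'\le1}(r/r')^{1/8}\beta(r'),
\]
where $Q$ runs over the cubes of relative size at most $r$. Since $U$ is continuous, $B(r)\to0$ as $r\to0$.

\begin{lemma}\label{l:decay}
For $r,\vartheta\in(0,\frac18]$ and every $m$, with $B=B(r)$,
\[
\beta(\vartheta r)\le C\vartheta^{1/2}B+C\vartheta^{-2}B^{3/2}+C_m\vartheta^m .
\]
\end{lemma}

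\begin{proof}
Let $Q$ have relative size at most $r$, and let $g=U-U_Q$. We must bound the mean oscillation of $g$ on the concentric cube $\vartheta Q$.

{\bf Step 1. The right side of \eqref{frozen}.} Since $\partial_zg$ is bounded, $\|g\otimes g\|_J\le C\|g\|_J^{3/2}$. Let $Q_i$ be obtained from $Q$ by dilating only the variables $x_h$ by $2^i$. If $2^ir\le\frac14$, the John--Nirenberg inequality for $L^2(J)$-valued functions gives
\[
\Big(\fint_{2^iQ}\|g\|_J^3\Big)^{1/3}\le C(1+i)\beta(2^{i+1}r)\le C(1+i)2^{i/8}B .
\]
Since $|2^iQ|=2^i|Q_i|$, it follows that
\[
I_i:=\Big(\fint_{Q_i}\|g\otimes g\|_J^2\Big)^{1/2}\le C(1+i)^{3/2}2^{11i/16}B^{3/2}.
\]
This also holds for $2^ir>\frac14$, because $g$ is bounded and $B\ge r^{1/8}$.

Split the singular integral defining $\pi$ into its local part and dyadic annuli. After subtracting a function of $(t,z)$ from $\pi$, we get
\[
\Big(\fint_Q\|\pi\|_J^2\Big)^{1/2}\le C\sum_{i\ge1}2^{-i}I_i\le CB^{3/2}.
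\]
By H\"older's inequality, $r_Q(\fint_Q\|G_Q\|_J^2)^{1/2}\le Cr_Q^{1/2}\le CB^{3/2}$.

Now rescale $Q$ to $(-1,1)^3$, leaving $z$ unchanged. In the norm of $L^2((-1,1)^3\times J)$ we have
\[
\mathcal L_Qg=\dv_hF_1+F_0,\qquad\|F_0\|+\|F_1\|\le CB^{3/2},\qquad\|g\|\le CB,\qquad\|\partial_z^jg\|\le C_j .
\]

{\bf Step 2. Gain of derivatives.} Take $\chi_0,\dots,\chi_3\in C_c^\infty((-1,1)^3)$ with $\chi_i=1$ on $\supp\chi_{i+1}$ and $\chi_3=1$ on $(-\frac12,\frac12)^3$. Set
\[
L=\vartheta^{-5/6},\qquad\eta=\vartheta^{1/6},\qquad\mathfrak w(\zeta)=\min\Big\{\frac{1+|\zeta|}L,1\Big\},\qquad X_i=\|\mathfrak w^i\,\widehat{\chi_ig}\|_{L^2(\R^3\times J)} .
\]
We have
\[
\mathcal L_Q(\chi_{i+1}g)=\dv_h(\chi_{i+1}F_1)+(\chi_{i+1}F_0-F_1\nabla_h\chi_{i+1})+(\mathcal L_Q\chi_{i+1})\,\chi_ig .
\]
Since $\mathfrak w(\zeta)\le(1+|\zeta-\zeta'|)\mathfrak w(\zeta')$, multiplication by a fixed test function is bounded for the weight $\mathfrak w^i$, uniformly in $L$.

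For $|\zeta|\ge1$ apply \eqref{star} to $\widehat{\chi_{i+1}g}$, multiply by $\mathfrak w^{i+1}$, and use $\mathfrak w\le1$ and $\mathfrak w/|\zeta|\le2/L$. For $|\zeta|\le1$ use $\mathfrak w\le2/L$. The result is
\[
X_{i+1}\le C(\eta L)^{-1}X_i+C\eta^{-1}B^{3/2}+C_m\eta^m .
\]
As $X_0\le CB$ and $\eta L=\vartheta^{-2/3}$, we find
\[
X_3\le C\vartheta^2B+C\vartheta^{-1/6}B^{3/2}+C_m\vartheta^{m/6}.
\]

{\bf Step 3. Conclusion.} Split $\chi_3g$ at the frequency $|\zeta|=L$. By the embedding $H^3(\R^3)\subset C^1$, the low part is Lipschitz with values in $L^2(J)$, with constant $CL^3X_3$. The high part has $L^2$ norm at most $CX_3$. So the mean oscillation on $(-\vartheta,\vartheta)^3$ is at most
\[
C(\vartheta L^3+\vartheta^{-3/2})X_3\le C\vartheta^{-3/2}X_3 .
\]
Since $m$ is arbitrary, the lemma follows.
\end{proof}

Suppose that $r\le\frac18$ and $B(r)\le b$ with $b$ small, and put $\vartheta_0=b^{1/5}$. For $\vartheta_0\le\vartheta\le\vartheta_0^{1/2}$, Lemma \ref{l:decay} with $m=11$ gives $\beta(\vartheta r)\le C\vartheta^{1/2}b$. For $\vartheta_0^{1/2}\le\vartheta\le1$ we have $\beta(\vartheta r)\le b$. Therefore
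\[
B(b^{1/5}r)\le\big(C\vartheta_0^{1/8}+\vartheta_0^{1/16}\big)b\le\vartheta_0^{1/20}b=b^{101/100}.
\]
Start from $r_0$ with $b_0=B(r_0)$ small, and put $b_{i+1}=b_i^{101/100}$ and $r_{i+1}=b_i^{1/5}r_i$. Then $B(r_i)\le b_i$ and $r_i=r_0(b_i/b_0)^{20}$. Hence $\beta(r)\le Cr^{1/21}$.

By Campanato's criterion, $U$ is locally $C^{1/21}$ in $\Omega$ with values in $L^2(J)$. Interpolating with the bound on $\partial_zU$, we obtain
\begin{equation}\label{holder}
U\in C^\alpha_{\rm loc}(\Omega\times J),\qquad\alpha=1/42 .
\end{equation}

\subsection{Higher regularity}
Let $P_\lambda$ be the Littlewood--Paley projections on $\T^3$. We use two standard consequences of Bony's decomposition \cite[Chapter 2]{BCD}. If $\dv v'=0$, $s>0$ and $0<\alpha<1$, then
\begin{gather}
\|\dv\dv(v'\otimes v')\|_{H^{s+\alpha-2}}\le C\|v'\|_{C^\alpha}\|v'\|_{H^s},\label{bony1}\\
\|P_\lambda\dv(g\otimes v')-v'\cdot\nabla P_\lambda g\|_{L^2}\le C\lambda^{1-\alpha-s}\big(\|v'\|_{C^\alpha}\|g\|_{H^s}+\|g\|_{C^\alpha}\|v'\|_{H^s}\big).\label{bony2}
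\end{gather}

Assume that $U\in L^2_tH^s_x$ locally in $\Omega\times J$ for some $s>0$. By \eqref{holder} this holds for $s<\alpha$. We show that it holds with $s+\alpha/5$. By interpolation, each $\partial_z^jU$ is locally in $L^2_tH_x^{s'}$ for all $s'<s$.

Let $\chi\in C_c^\infty(\Omega\times J)$ and $g=\chi U$. Cutting off a local vector potential of $v$ gives a divergence-free field $v'\in L^\infty_tC^\alpha_x\cap L^2_tH_x^s$ which equals $v$ near $\supp\chi$. By \eqref{bony1} and interior elliptic regularity, $p\in L^2_tH_x^{s+\alpha}$ near $\supp\chi$. Hence
\[
\partial_tg+\dv(g\otimes v')\in L^2_tH_x^{s+\alpha-1}.
\]
Put $g_\lambda=P_\lambda g$. Outside any fixed neighbourhood of $\supp\chi$, both $g_\lambda$ and $\nabla g_\lambda$ are $O(\lambda^{-\infty})$. Also $\|\partial_zg_\lambda\|_{L^2_{t,x}}\le C\lambda^{1-\alpha-s}$. So \eqref{bony2} gives
\[
\|(\partial_t+u\cdot\nabla_h)g_\lambda\|_{L^2_{t,x}}\le C\lambda^{1-\alpha-s}.
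\]

Take a partition $\sum\chi_Q^2=1$, subordinate to cubes of side $\lambda^{-1/2}$, of a compact neighbourhood in $\Omega$ of the projection of $\supp\chi$. By \eqref{holder}, $|u-u_Q|\le C\lambda^{-\alpha/2}$ on $Q$, for $z$ in a compact subset of $J$. Therefore
\[
\Big(\sum_Q\|\mathcal L_Q(\chi_Qg_\lambda)\|_{L^2}^2\Big)^{1/2}\le C\big(\lambda^{1-\alpha}+\lambda^{1-\alpha/2}+\lambda^{1/2}\big)\lambda^{-s}\le C\lambda^{1-\alpha/2-s}.
\]
The part of $\chi_Qg_\lambda$ with horizontal frequency $|\xi|\le\lambda/10$ is $O(\lambda^{-\infty})$. Indeed, $g_\lambda$ has frequency of order $\lambda$ and bounded $z$-derivatives, and $\widehat{\chi_Q}$ decays rapidly beyond $\lambda^{1/2}$. To the remaining part we apply \eqref{star}, with $\eta=\lambda^{-\alpha/4}$ and $m$ large. Summing squares over $Q$ gives
\[
\|g_\lambda\|_{L^2_{t,x}}\le C\lambda^{-s-\alpha/4}.
\]
Thus $g\in L^2_tH_x^{s+\alpha/5}$.

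By induction, $U$ and $p$ are locally in $L^2_tH_x^s$ for every $s$. By \eqref{B} the same is true of $\partial_tU$. So all spatial derivatives of $U$ are continuous in $\mathcal O$, and multiplying the equations by $v$ and $\theta$ gives the local energy identities. If $\mathcal O=(0,T)\times\T^3$, then \eqref{B} and the equation for $p$ also give smoothness in time. Equality in \eqref{EI} follows for $0<s<t<T$, and it extends to the endpoints by continuity. This completes the proof of Theorem \ref{t:rigid}. \qed

\end{document}
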